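\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\re}{\mathrm{e}}
\newcommand{\bigO}{\mathcal{O}}

\numberwithin{equation}{section}

\title{Diffusion with nonlocal data: a proof from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Miller and Smith on the heat equation with one Neumann condition and one prescribed weighted average.
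Integration by parts turns the weight into a measure whose exponentially damped mass is less than one.
This inequality gives uniqueness through the maximum principle, existence through a geometric series, and the contour integral formula through Laplace inversion.
No hypothesis is added, and the formula and its contours are unchanged.
The class of solutions in the original statement needs a correction, which we make and justify by counterexamples.
\end{abstract}

\section{Introduction}

Let a substance diffuse along a tube $0\leq x\leq1$, with prescribed flux at the right end.
Near the left end, a sensor with sensitivity profile $K$ records a weighted average of the concentration $q$.
To recover $q$ from this record and from its initial state is to solve the initial-nonlocal value problem
\begin{subequations}\label{eqn:P}
\begin{align}
 q_t&=q_{xx}, & &0<x<1,\quad 0<t<T, \label{eqn:PDE}\\
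 q(x,0)&=q_0(x), & &0<x\leq1, \label{eqn:IC}\\
 q_x(1,t)&=g_1(t), & &0<t\leq T, \label{eqn:BC}\\
 \int_0^1K(x)q(x,t)\D x&=g_0(t), & &0<t\leq T. \label{eqn:NC}
\end{align}
\end{subequations}
All functions may be complex valued, and the data need not be compatible at $t=0$.
By a \emph{solution} we mean a function $q$ on $\Omega=([0,1]\times[0,T])\setminus\{(0,0)\}$ that satisfies~\eqref{eqn:P} and the following two conditions.
\begin{enumerate}
\item[(S1)] $q$ is continuous on $\Omega$, $q_x$ on $(0,1]\times(0,T]$, and $q_t,q_{xx}$ on $(0,1)\times(0,T)$.
\item[(S2)] $\int_0^1|q(x,t)|\D x$ is bounded for $0<t\leq T$.
\end{enumerate}

Integral conditions for parabolic equations go back to Cannon~\cite{Can}, Deckert and Maple~\cite{DM}, and Kamynin~\cite{Kam}.
Pelloni and Smith~\cite{PS} treated piecewise linear weights by the Fokas transform method.
Miller and Smith~\cite[theorem~1.1]{MS} extended that method to weights of bounded variation, and theirs is the only proof we know in this generality.
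Later work uses their estimates~\cite{Smi} or adapts their argument to the Airy equation~\cite{NS}.

Our purpose is to prove their theorem more simply.
One change to its statement is unavoidable.
In~\cite{MS} the side conditions are imposed on closed intervals, and in place of (S1) and (S2) it is asked that
\begin{subequations}\label{eqn:Reg}
\begin{align}
 x\mapsto q(x,\cdot)\quad&\text{belong to}\quad C\big((0,1);C^1[0,T]\big), \label{eqn:Reg.x}\\
 t\mapsto q(\cdot,t)\quad&\text{belong to}\quad C\big((0,T);C^2[0,1]\big). \label{eqn:Reg.t}
\end{align}
\end{subequations}
Read literally, in that class, both existence and uniqueness are false; see section~\ref{sec:Relation}.
We therefore prove the theorem in the class (S1)--(S2), for all the data and weights admitted in~\cite{MS}, and recover~\eqref{eqn:Reg} for smoother data in a corollary.
We write $V_a^b$ for total variation on $[a,b]$.

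\begin{thm}\label{thm:Main}
Assume that
\begin{enumerate}
\item[(i)] $q_0,g_0,g_1$ are Lipschitz, as is the case if they have bounded derivatives;
\item[(ii)] $V_0^1(K)<\infty$, and $K$ is continuous and nonzero at $0$.
\end{enumerate}
Then problem~\eqref{eqn:P} has exactly one solution $q$.

Choose $\delta\in(0,1)$ with $V_0^\delta(K)<|K(0)|/8$, and put
\begin{equation}\label{eqn:M}
 M=\max\left\{\log2,\ \frac1\delta\log\frac{4V_0^1(K)}{|K(0)|}\right\}.
\end{equation}
Let $R\geq\sqrt2M$, and orient the boundaries of $D_R^\pm=\{\la:\pm\Im\la>0,\ \Re\la^2<0,\ |\la|>R\}$ positively.
Then, for $0<x<1$ and $0\leq t\leq\tau\leq T$,
\begin{multline}\label{eqn:Formula}
 2\pi q(x,t)=\int_{\R}\re^{i\la x-\la^2t}\hat q_0(\la)\D\la
 -\int_{\partial D_R^+}\re^{i\la x-\la^2t}\frac{\zeta^+(\la)+H_\tau(\la)}{\Delta(\la)}\D\la\\
 -\int_{\partial D_R^-}\re^{i\la x-\la^2t}\frac{\re^{-i\la}\zeta^-(\la)+H_\tau(\la)}{\Delta(\la)}\D\la,
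\end{multline}
where
\begin{align*}
 \hat q_0(\la)&=\int_0^1\re^{-i\la z}q_0(z)\D z,\qquad\qquad
 \Delta(\la)=\int_0^1K(y)\cos(\la(1-y))\D y,\\
 \zeta^+(\la)&=\int_0^1K(y)\left[\cos(\la(1-y))\int_0^y\re^{-i\la z}q_0(z)\D z+\re^{-i\la y}\int_y^1\cos(\la(1-z))q_0(z)\D z\right]\D y,\\
 \zeta^-(\la)&=i\int_0^1K(y)\int_y^1\sin(\la(z-y))q_0(z)\D z\D y,\\
 H_\tau(\la)&=i\la\re^{-i\la}G_0^\tau(\la)+G_1^\tau(\la)\int_0^1K(y)\re^{-i\la y}\D y,\qquad
 G_j^\tau(\la)=\int_0^\tau\re^{\la^2s}g_j(s)\D s.
\end{align*}
The integrals in~\eqref{eqn:Formula} converge absolutely, except that the first is a principal value when $t=0$.
The values of $q$ at $x=0$ and $x=1$ are the limits of its interior values.
\end{thm}

The radius $\sqrt2M$ is the one given in~\cite[lemma~2.1]{MS}.

\begin{cor}\label{cor:Reg}
Let $q$ be the solution in theorem~\ref{thm:Main}.
\begin{enumerate}
\item[(a)] If $g_0(0)=\int_0^1Kq_0\D x$, then $q$ extends continuously to $(0,0)$.
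\item[(b)] If $q_0\in C^2(0,1)$, then~\eqref{eqn:Reg.x} holds.
\item[(c)] If $g_0'$ is Lipschitz, then~\eqref{eqn:Reg.t} holds.
\end{enumerate}
\end{cor}

\subsubsection*{Layout of paper}

Section~\ref{sec:Overview} describes the method and states two elementary lemmata, which are proved in appendix~\ref{sec:App}.
Sections~\ref{sec:Unique}, \ref{sec:Exist} and~\ref{sec:Rep} establish uniqueness, existence and formula~\eqref{eqn:Formula}, in that order.
Section~\ref{sec:Relation} compares the two classes of solutions and proves the corollary; the proof of the theorem does not depend on it.

\section{Overview of the method}\label{sec:Overview}

The proof in~\cite{MS} derives global relations and an Ehrenpreis form, solves for the unknown spectral functions, and removes the terms containing $q$ by an asymptotic analysis of $\zeta^\pm/\Delta$.
It then checks the formula against each equation of the problem, with further contour deformations.
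We construct the solution first, so the formula never has to be substituted back and no asymptotic analysis is needed.

Dividing $K$ and $g_0$ by $K(0)$ changes neither the problem, nor $M$, nor formula~\eqref{eqn:Formula}.
From now on, $K(0)=1$.
Extend $K$ by $K(x)=K(2-x)$ for $1<x\leq2$, and by zero for $x>2$.

\begin{lem}\label{lem:Key}
There is a finite complex measure $\mu$ on $(0,2]$ such that, for every $\phi\in L^1(0,\infty)$,
\begin{equation}\label{eqn:Parts}
 \int_0^\infty K\phi\D x=\Phi(0)+\int\Phi\D\mu,\qquad\text{where}\quad\Phi(y)=\int_y^\infty\phi\D x,
\end{equation}
and such that
\begin{equation}\label{eqn:Key}
 \rho:=\int\re^{-My}\D|\mu|(y)<1.
\end{equation}
\end{lem}

The measure is $\mathrm{d}K$.
The lemma says that the nonlocal condition is a Dirichlet condition on the primitive, up to a perturbation of relative size $\rho$.
Each stage of the proof applies it to a different $\phi$.
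\begin{description}
\item[Stage 1] The difference of two solutions gives uniqueness, by the maximum principle.
\item[Stage 2] The heat kernel gives a Volterra equation with a kernel of norm at most $\rho$, and hence existence.
\item[Stage 3] The exponential $\re^{i\la x}$ gives a lower bound for $\Delta$, which lets us invert the Laplace transform of the solution.
\end{description}

The tools are classical.
Heat potentials and Volterra equations are the traditional approach to integral conditions~\cite{Can,Kam}, and passing to a primitive is a familiar device for constant weights.
Reflection is used for moment conditions in~\cite{BM}.
Maximum principles for nonlocal Dirichlet conditions appear in~\cite{Day,Kaw,Den}, and such conditions given by measures are studied in~\cite{AKK}.
The bound for $\Delta$ is a form of the argument that~\cite{MS} takes from Langer~\cite{Lan}, and identity~\eqref{eqn:Zeta} below is also from~\cite{MS}.
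Our contribution is to reduce the whole theorem to~\eqref{eqn:Key}.

Let $E(x,t)=(\pi t)^{-1/2}\re^{-x^2/4t}$ for $t>0$, which is twice the heat kernel, and let $E=0$ for $t\leq0$.
Put $P=-E_x=xE/2t$.
For $x,t>0$ and $|\arg\sigma|<\pi/4$ we have $0\leq tP\leq1$ and the standard integrals
\begin{gather}
 \int_0^\infty E(y,t)\D y=\int_0^\infty P(x,s)\D s=1,\qquad \int_x^\infty E(y,t)\D y=\int_0^tP(x,s)\D s, \label{eqn:Mass}\\
 \int_0^\infty\re^{-\sigma^2s}E(x,s)\D s=\frac{\re^{-\sigma x}}{\sigma},\qquad \int_0^\infty\re^{-\sigma^2s}P(x,s)\D s=\re^{-\sigma x}. \label{eqn:Laplace}
\end{gather}
Functions of time are taken to vanish for $t<0$, and $*$ denotes convolution in time.
The second lemma recalls the usual properties of the single layer potential $S[h](x,t)=(E(x,\cdot)*h)(t)$.

\begin{lem}\label{lem:Layer}
Let $h$ be locally integrable on $\R$ and zero for $t<0$.
\begin{enumerate}
\item[(a)] For $x\neq0$, $S[h]$ is smooth, satisfies the heat equation, and vanishes when $t\leq0$.
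\item[(b)] If $h$ is bounded near $t_0$, then $S[h]$ is continuous at $(0,t_0)$.
\item[(c)] If $h$ is bounded, then $|S[h]_x|\leq\sup|h|$ for $x>0$. If $h$ is also continuous at $t_0$, then $S[h]_x\to-h(t_0)$ as $(x,t)\to(0^+,t_0)$.
\end{enumerate}
\end{lem}

We shall also use the integrated form of the heat equation,
\begin{equation}\label{eqn:Balance}
 \partial_t\int_x^1q(y,t)\D y=q_x(1,t)-q_x(x,t).
\end{equation}
It holds under (S1): integrate~\eqref{eqn:PDE} over $[x,b]\times[t_1,t_2]$ and let $b\to1$.

\section{Uniqueness (stage 1)}\label{sec:Unique}

Let $q$ be the difference of two solutions, and put $Q(x,t)=\int_x^1q(y,t)\D y$.
Then $Q$ is bounded and continuous on $\Omega$, and it vanishes on the sides $t=0$ and $x=1$.
By~\eqref{eqn:Balance}, $Q_t=-q_x=Q_{xx}$.
By~\eqref{eqn:Parts}, applied to $q(\cdot,t)$ extended by zero, the nonlocal condition reads
\begin{equation}\label{eqn:Dirichlet}
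 Q(0,t)=-\int_{(0,1)}Q(y,t)\D\mu(y).
\end{equation}
Let $m=\sup_{0<t\leq T}\re^{-M^2t}|Q(0,t)|$, which is finite.
We claim that
\begin{equation}\label{eqn:Barrier}
 |Q(x,t)|\leq m\re^{M^2t-Mx}.
\end{equation}

This is the maximum principle, with one corner to be dealt with.
Take $B>\sup|Q|$, $\eta>0$ and $|\omega|=1$.
The function
\[
 W=\Re(\omega Q)-m\re^{M^2t-Mx}-B\sqrt{\pi\eta}\,E(x,t+\eta)
\]
satisfies the heat equation.
It is negative near $(0,0)$, and nonpositive on the rest of the sides $t=0$, $x=0$ and $x=1$.
The maximum principle on $[0,1]\times[s,T]$, with $s\to0$, gives $W\leq0$.
Letting $\eta\to0$ and varying $\omega$ proves~\eqref{eqn:Barrier}.

Inserting~\eqref{eqn:Barrier} into~\eqref{eqn:Dirichlet} gives $m\leq\rho m$.
Hence $m=0$, so $Q=0$ and $q=0$.

\section{Existence (stage 2)}\label{sec:Exist}

We first satisfy every equation except the nonlocal condition, and then correct the weighted average by a source at $x=0$.

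Extend $g_0,g_1$ to bounded Lipschitz functions on $[0,\infty)$.
Extend $q_0$ to a bounded Lipschitz function $\tilde q_0$ on $\R$ that is even about $x=1$.
Put
\[
 w(x,t)=\frac12\int_\R E(x-y,t)\tilde q_0(y)\D y,\qquad v(x,t)=w(x,t)+S[g_1](1-x,t),
\]
with $w(\cdot,0)=\tilde q_0$.
The derivative $w_x$ is bounded, and it vanishes at $x=1$ by symmetry.
By lemma~\ref{lem:Layer}, $v$ satisfies \eqref{eqn:PDE}--\eqref{eqn:BC} for all time, $v$ is continuous on $[0,1]\times[0,\infty)$, and $v_x$ is bounded and continuous for $t>0$.
By~\eqref{eqn:Balance}, the functions $t\mapsto\int_y^1v\D x$ are therefore Lipschitz, uniformly in $y$.
So~\eqref{eqn:Parts} shows that the error
\[
 f(t)=g_0(t)-\int_0^1K(x)v(x,t)\D x
\]
is Lipschitz on $[0,\infty)$.

Let $c=f(0)$, and seek the solution in the form
\begin{equation}\label{eqn:Ansatz}
 q=v+cN+N*h,\qquad N(x,t)=E(x,t)+E(2-x,t),
\end{equation}
with $h$ locally integrable.
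The added terms are smooth solutions of the heat equation for $0<x<2$, are even about $x=1$, and vanish at $t=0$.
Thus $q$ still satisfies \eqref{eqn:PDE}--\eqref{eqn:BC}.
By the symmetry of $K$, followed by~\eqref{eqn:Parts} and~\eqref{eqn:Mass},
\[
 \int_0^1KN\D x=\int_0^\infty KE\D x=1+\int_0^tk(s)\D s,\qquad\text{where}\quad k(t)=\int P(y,t)\D\mu(y).
\]
Consequently
\[
 \int_0^1K(q-v)\D x=c+\int_0^t(ck+h+k*h)\D s,
\]
and the nonlocal condition holds for every $t>0$ provided that, almost everywhere,
\begin{equation}\label{eqn:Volterra}
 h+k*h=f'-ck.
\end{equation}

Write $\|h\|_p$ for the norm of $\re^{-M^2t}h(t)$ in $L^p(0,\infty)$.
By~\eqref{eqn:Laplace} and~\eqref{eqn:Key}, $\|k\|_1\leq\rho<1$.
Also $tk$ is bounded, because $0\leq tP\leq1$.
We may therefore fix $\epsilon>0$ so that $\|k\|<1$ in the norm
\[
 \|h\|=\|h\|_1+\epsilon\|th\|_\infty.
\]
Let $X$ be the Banach space defined by this norm.
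Since $t(a*b)=(ta)*b+a*(tb)$, Young's inequality gives $\|a*b\|\leq\|a\|\,\|b\|$.
The bounded function $f'$ lies in $X$, so~\eqref{eqn:Volterra} is solved in $X$ by the geometric series
\begin{equation}\label{eqn:Series}
 h=\sum_{n=0}^\infty(-k\,*)^n(f'-ck).
\end{equation}

This $h$ is bounded near each $t_0>0$, so lemma~\ref{lem:Layer}(b) makes $q$ continuous up to $x=0$ for $t>0$.
That completes (S1).
Finally, $v=\bigO(1+t)$, $\int_0^1N\D x\leq1$, and $\int_0^t|h|\D s\leq\re^{M^2t}\|h\|_1$, while $N$ and $N_x$ are bounded for $a\leq x\leq1$ if $a>0$.
Hence
\begin{equation}\label{eqn:Growth}
 \int_0^1|q|\D x+\sup_{a\leq x\leq1}\big(|q|+|q_x|\big)\leq C_a\re^{M^2t},\qquad t>0.
\end{equation}
In particular (S2) holds, and $q$ is a solution.

\begin{rmk}
The constant $c=g_0(0)-\int_0^1Kq_0\D x$ measures the incompatibility of the data, and $cN$ is the diffusion of a point mass placed at the origin to remove it.
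If $c\neq0$, dominated convergence shows that no solution is bounded.
This is why the definition of a solution omits the origin and asks only for (S2).
\end{rmk}

\section{Solution representation (stage 3)}\label{sec:Rep}

Write $\theta=\Im\la$.
Taking $\phi(x)=\re^{i\la x}$ in~\eqref{eqn:Parts} gives
\[
 -2i\la\re^{i\la}\Delta(\la)=1+\int\re^{i\la y}\D\mu(y),\qquad\theta>0.
\]
So, by~\eqref{eqn:Key},
\begin{equation}\label{eqn:Delta}
 |\Delta(\la)|\geq\frac{(1-\rho)\re^{\theta}}{2|\la|}\qquad\text{for }\theta\geq M.
\end{equation}
This applies throughout $\overline{D_R^+}$, where $\theta\geq|\la|/\sqrt2\geq M$.

\subsection{The Laplace transform of the solution}

Let $\theta>0$ and $\Re\la^2<-M^2$, so that $\theta>M$.
By~\eqref{eqn:Growth}, the transform $U(x)=\int_0^\infty\re^{\la^2t}q(x,t)\D t$ exists for $0<x\leq1$.
Transforming~\eqref{eqn:Balance} and differentiating in $x$, and transforming the two side conditions, we obtain
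\[
 U''+\la^2U=-q_0,\qquad U'(1)=G_1^\infty,\qquad\int_0^1KU\D x=G_0^\infty.
\]
Two solutions of this problem differ by a multiple of $\cos(\la(1-x))$, and the multiple is zero because $\Delta\neq0$.
Hence
\begin{multline}\label{eqn:U}
 i\la U(x)=\frac1\Delta\left[(i\la G_0^\infty+\zeta^-)\cos(\la(1-x))+iG_1^\infty\int_0^1K(y)\sin(\la(x-y))\D y\right]\\
 -i\int_x^1\sin(\la(z-x))q_0(z)\D z.
\end{multline}
Indeed, the last term is a particular solution of the differential equation for $i\la U$.
The derivative of the right side at $x=1$ is $i\la G_1^\infty$.
Its integral against $K(x)$ is $i\la G_0^\infty+\zeta^--\zeta^-$, since the coefficient of $G_1^\infty$ integrates to zero by antisymmetry.

The first integral in~\eqref{eqn:Formula} is $2\pi u$, where $u(x,t)=\frac12\int_0^1E(x-z,t)q_0(z)\D z$ for $t>0$ and $u(x,0)=q_0(x)$.
By~\eqref{eqn:Laplace} with $\sigma=-i\la$, the transform $U_0$ of $u$ satisfies
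\[
 -2i\la U_0(x)=\int_0^1\re^{i\la|x-z|}q_0(z)\D z=\re^{i\la x}\hat q_0+2i\int_x^1\sin(\la(z-x))q_0(z)\D z.
\]
We also have
\begin{equation}\label{eqn:Zeta}
 \zeta^+=\Delta\hat q_0+\re^{-i\la}\zeta^-.
\end{equation}
To see this, compare the coefficients of $K(y)q_0(z)$.
They agree at once for $z<y$, and for $z>y$ the claim is the identity
$\re^{-i\la y}\cos(\la(1-z))=\re^{-i\la z}\cos(\la(1-y))+i\re^{-i\la}\sin(\la(z-y))$.

Writing the sine and cosine in the bracket of~\eqref{eqn:U} as exponentials, we conclude that $2i\la(U-U_0)=F_\infty$, where
\begin{equation}\label{eqn:F}
 F_\tau(\la)=\re^{i\la x}\frac{\zeta^+(\la)+H_\tau(\la)}{\Delta(\la)}+\re^{-i\la x}\frac{\re^{i\la}\zeta^-(\la)-H_\tau(-\la)}{\Delta(\la)}.
\end{equation}

\subsection{Inversion}

Fix $0<x<1$ and $0\leq t\leq\tau\leq T$, and let $d=\min\{x,1-x\}$.
Taking absolute values in the definitions gives, on $\overline{D_R^+}$,
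\[
 \re^{-\theta}|\zeta^+|+|\re^{i\la}\zeta^-|\leq C,\qquad
 \re^{-\theta}|H_\tau(\la)|+|H_\tau(-\la)|\leq C|\la|\big(|G_0^\tau|+|G_1^\tau|\big).
\]
So, by~\eqref{eqn:Delta}, each of the two terms of $F_\tau$ is at most
\begin{equation}\label{eqn:Decay}
 C|\la|^2\re^{-d|\la|/\sqrt2}\big(1+|G_0^\tau|+|G_1^\tau|\big)
\end{equation}
in modulus.
The same bound holds for $F_\infty$ where $\Re\la^2<0$, and for $F_\infty-F_\tau$ with $G_j^\infty-G_j^\tau$ in place of $G_j^\tau$ and without the $1$.

Let $\gamma\subset D_R^+$ be the upper branch of the hyperbola $\Re\la^2=-2R^2$, oriented from left to right.
Under $p=-\la^2$ it becomes the line $\Re p=2R^2$, traversed downwards.
The function $\re^{-2R^2s}(q-u)(x,s)$, extended by zero to $s<0$, is continuous and integrable.
Its Fourier transform is integrable by~\eqref{eqn:Decay}.
The inversion theorem therefore gives
\[
 2\pi(q-u)(x,t)=-\int_\gamma\re^{-\la^2t}F_\infty(\la)\D\la.
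\]

We now use Cauchy's theorem twice; both times~\eqref{eqn:Decay} makes the integrand exponentially small at infinity.
On and above $\gamma$, the functions
\[
 \re^{-\la^2t}\big(G_j^\infty-G_j^\tau\big)=\int_\tau^\infty\re^{\la^2(s-t)}g_j(s)\D s
\]
are analytic and bounded, because $\tau\geq t$.
Hence $F_\infty$ may be replaced by $F_\tau$.
Between $\gamma$ and $\partial D_R^+$ we have $-2R^2\leq\Re\la^2\leq0$, so the entire functions $\re^{-\la^2t}$ and $G_j^\tau$ are bounded there.
Hence $\gamma$ may be replaced by $\partial D_R^+$.

The first term of~\eqref{eqn:F} now gives the second integral of~\eqref{eqn:Formula}.
In the other term substitute $\la\mapsto-\la$, which carries $\partial D_R^+$ to $\partial D_R^-$ with its orientation.
As $\Delta$ is even and $\zeta^-$ is odd, this gives the third integral.
Theorem~\ref{thm:Main} is proved.\qed

\begin{rmk}
The restriction of~\eqref{eqn:Formula} to interior points cannot simply be dropped.
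Take $K=1$, $q_0=g_1=0$, $g_0(t)=t$ and $\tau=t>0$.
At $x=0$ the second integrand tends to $2t$ along both rays of the contour, so its integral diverges.
\end{rmk}

\section{Relation with the original formulation}\label{sec:Relation}

\subsection{Why the class of solutions must change}

Suppose that solutions are required to satisfy~\eqref{eqn:Reg}, and to satisfy \eqref{eqn:IC}--\eqref{eqn:NC} on closed intervals, as printed in~\cite{MS}.

Existence then fails for some differentiable data with bounded derivatives, for three reasons.
First, the side conditions at $t=0$ force $g_0(0)=\int_0^1Kq_0\D x$ and $g_1(0)=q_0'(1)$.
Second, \eqref{eqn:Reg.x} makes $q_{xx}=q_t$ converge locally uniformly as $t\to0$, which forces $q_0\in C^2(0,1)$.
Third, \eqref{eqn:Reg.t} forces $g_0'=\int_0^1Kq_{xx}\D x$ to be continuous on $(0,T)$.
None of these properties follows from the hypotheses.

Uniqueness fails too.
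Take $K=1$ and $\vartheta(x,t)=\sum_{n\in\mathbb{Z}}E(x-2n,t)$.
This function is even about $x=1$, and $\int_0^1\vartheta\D x=1$ for $t>0$.
So $q=\vartheta_t$, with $q(\cdot,0)=0$, is a nonzero function that satisfies~\eqref{eqn:Reg} and the problem with zero data.
Examples of the same kind on the half line are given in~\cite{CK}.
The uniqueness argument of~\cite{MS} applies Green's theorem on the whole rectangle, and so presupposes some control at the corners.
Conditions (S1) and (S2) supply such control.

The argument of section~\ref{sec:Unique} also shows that any \emph{bounded} solution in the printed sense equals ours.
One works on $[0,T']$ with $T'<T$, and the continuity of $Q$ at $t=0$ comes from dominated convergence.
Thus, if the three hypotheses of corollary~\ref{cor:Reg} hold and $g_1(0)=q_0'(1)$, the problem exactly as printed has a unique bounded solution, given by~\eqref{eqn:Formula}.

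\subsection{Regularity for smoother data}

\begin{proof}[Proof of corollary~\ref{cor:Reg}]
(a) Here $c=0$.
Since $\|f'\|_\infty<\infty$ and $\|k\|_1<1$, series~\eqref{eqn:Series} converges in $\|\cdot\|_\infty$.
So $h$ is bounded near $0$, and lemma~\ref{lem:Layer}(b) applies with $t_0=0$.

(b) By lemma~\ref{lem:Layer}(a), $q-w$ is smooth on $(0,1)\times[0,T]$.
Near any $x_0\in(0,1)$, write $\tilde q_0$ as a compactly supported $C^2$ function plus a function vanishing near $x_0$.
Each part contributes to $w_t$ a term that is continuous up to $t=0$ near $x_0$.

(c) Choose the extension of $g_0$ so that $g_0'$ is Lipschitz.
It suffices to show that $q_t$, which equals $q_{xx}$, is continuous on $[0,1]\times(0,\infty)$.
If $g$ is locally Lipschitz on $[0,\infty)$, then
\begin{equation}\label{eqn:St}
 S[g]_t=g(0)E+S[g'],
\end{equation}
and this is continuous for all $x$ and all $t>0$ by lemma~\ref{lem:Layer}.
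That deals with $v$, and only $S[h]$ remains.

We claim that $h$ is locally Lipschitz on $(0,\infty)$.
Put $\Lambda a=(ta)'$ and $Y=\{a\in X:\Lambda a\in X\}$.
For $a\in Y$ the function $ta$ has a limit at $0$, which is zero because $a$ is integrable there.
Hence $\Lambda(a*b)=(\Lambda a)*b+a*(\Lambda b)$ on $Y$, and the complete norm $\|a\|+\eta\|\Lambda a\|$ is submultiplicative for every $\eta>0$.
We have $k\in Y$, because $|\Lambda P(y,t)|=|y^2/4t-1/2|\,P(y,t)\leq CP(y,2t)$.
Next, $w_{xt}=\bigO(1/t)$, so \eqref{eqn:St} and lemma~\ref{lem:Layer}(c) give $v_{xt}=\bigO(1+1/t)$ uniformly in $x$.
By~\eqref{eqn:Parts} and~\eqref{eqn:Balance}, $f''=\bigO(1+1/t)$, and so $f'\in Y$.
For small $\eta$ the norm of $k$ in $Y$ is less than $1$, so~\eqref{eqn:Series} converges in $Y$.
This proves the claim.

Given $t_0>0$, use a smooth cutoff to write $h=h_1+h_2$, with $h_1$ supported in $[0,t_0/2]$ and $h_2$ locally Lipschitz on $[0,\infty)$.
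Then $S[h_1]$ is smooth for all $x$ and all $t>t_0/2$, and~\eqref{eqn:St} applies to $S[h_2]$.
\end{proof}

\appendix

\section{Proofs of lemmata~\ref{lem:Key} and~\ref{lem:Layer}}\label{sec:App}

\begin{proof}[Proof of lemma~\ref{lem:Key}]
The number $\delta$ exists because the variation of $K$ is continuous wherever $K$ is.
Let $\mu$ be the distributional derivative of the extended weight on $(0,\infty)$.
As $K(0^+)=1$, we have $K(x)=1+\mu((0,x])$ for almost every $x>0$.
Fubini's theorem gives~\eqref{eqn:Parts}.

By~\eqref{eqn:M}, the interval $(0,1)$ contributes to $\rho$ at most
\[
 V_0^\delta(K)+\re^{-M\delta}V_0^1(K)<\tfrac18+\tfrac14=\tfrac38.
\]
By symmetry, $\mu$ has no atom at $1$, and the interval $(1,2)$ contributes no more than $(0,1)$ does.
The atom $-1$ at $2$ contributes $\re^{-2M}\leq\frac14$.
Hence $\rho<\frac38+\frac38+\frac14=1$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:Layer}]
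(a) The kernel $E$ is a smooth solution of the heat equation on $\{x\neq0\}\times\R$, so we may differentiate under the integral.

(b) Split $\int_0^\infty E(x,s)h(t-s)\D s$ at a small $s=\eta$.
The part with $s>\eta$ is continuous in $(x,t)$.
Since $E\leq s^{-1/2}$, the other part is $\bigO(\sqrt\eta)$, uniformly near $(0,t_0)$.

(c) The scaling $P(x,x^2s)=x^{-2}P(1,s)$ gives $S[h]_x=-\int_0^\infty P(1,s)h(t-x^2s)\D s$ for $x>0$.
Now use~\eqref{eqn:Mass} and dominated convergence.
\end{proof}

\end{document}
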